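\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}

\title{The scaling limits of random cubic graphs with excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniform connected cubic graph with $n$ labelled vertices that avoids a given set of internally $4$-connected minors, one of which is a shallow vortex minor. We show that it always has a Gromov--Hausdorff--Prokhorov scaling limit, which is the Brownian tree, the $3/2$-stable tree, or the Brownian map. The limit is the Brownian tree whenever the class misses a planar graph or contains all graphs with a single crossing. In particular, excluding $K_5$ yields the Brownian map, whereas excluding $K_6$, $K_7$ or the Petersen graph yields the Brownian tree.
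\end{abstract}

\maketitle

\section{Introduction}

A minor of a graph is obtained by deleting vertices and edges and contracting edges. A cubic graph is planar precisely when it has no $K_{3,3}$ minor. This class was enumerated in \cite{BKLM,NRR}. Stufler \cite{St} and Albenque, Fusy and Leh\'ericy \cite{AFL} proved that its uniform connected members converge to the Brownian map. Random graphs from subcritical classes converge to the Brownian tree instead \cite{PSW}. We ask which shapes arise when other minors are excluded, and how the shape depends on these minors.

A simple $3$-connected graph is \emph{internally $4$-connected} if, whenever it is the union of two edge-disjoint subgraphs with exactly three common vertices, one of the two has at most three edges. Examples are the complete graphs $K_t$ with $t\ge5$, $K_{3,3}$, the cube and the Petersen graph.

The \emph{shallow vortex grid} of order $k$ is the product of a cycle $(v_1,\dots,v_{4k})$ with a path on $k$ vertices, together with the crossing edges $v_{4i+1}v_{4i+3}$ and $v_{4i+2}v_{4i+4}$, $0\le i<k$, on its first cycle. Minors of these grids are called \emph{shallow vortex minors} \cite{TW}. They include $K_7$, all planar graphs, and all \emph{single-crossing graphs}, that is, graphs with a drawing in the plane that has at most one crossing.

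Throughout, $\cH$ is a set of internally $4$-connected graphs with at least five vertices each, and $\cH$ contains a shallow vortex minor. For even $n$ we let $\mC_n$ be uniform among the simple connected cubic graphs on $\{1,\dots,n\}$ with no minor in $\cH$. We equip it with the graph distance $d_{\mC_n}$ and the uniform measure $\mu_{\mC_n}$ on its vertices.

\begin{theorem}\label{te:main}
There is a constant $\gamma>0$ such that one of the following holds in the Gromov--Hausdorff--Prokhorov sense as $n\in2\mathbb N$ tends to infinity.
\begin{enumerate}
\item[(A)] $(\mC_n,\gamma n^{-1/2}d_{\mC_n},\mu_{\mC_n})$ converges in distribution to the Brownian tree.
\item[(B)] $(\mC_n,\gamma n^{-1/3}d_{\mC_n},\mu_{\mC_n})$ converges in distribution to the $3/2$-stable tree.
\item[(C)] $(\mC_n,\gamma n^{-1/4}d_{\mC_n},\mu_{\mC_n})$ converges in distribution to the Brownian map.
\end{enumerate}
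Case (A) holds if $\cH$ contains a planar graph, and also if $\cH$ contains no minor of a single-crossing graph. The number of graphs is asymptotic to $c\,n^{-a}\rho^{-n}n!$ for some $c,\rho>0$, with $a=5/2$, $8/3$ and $7/2$ in the respective cases.
\end{theorem}

Thus the Brownian map can only appear in a narrow range. The class has to contain every planar graph, but must not contain every graph with one crossing.

\begin{corollary}\label{co:main}
The uniform connected cubic graph with no $K_5$ minor converges to the Brownian map. If instead the excluded minor is $K_6$, $K_7$, the Petersen graph, or any internally $4$-connected planar graph with at least five vertices, then the limit is the Brownian tree.
\end{corollary}

Case (B) requires an exact equality between two constants, and we know of no class that satisfies it. The assumption on shallow vortex minors enters only through Lemma~\ref{le:structure}. We have not been able to remove it, so $\cH=\{K_t\}$ with $t\ge 8$ is not covered.

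A division into three regimes is familiar from classes with given $3$-connected components \cite{GNR} and from block-weighted maps and graphs \cite{FS,KSW,St26}. In those works the singular behaviour of the building blocks is an input. Here the non-planar building blocks are given only through excluded minors, and we have no formula for their number. Noy \cite{Noy} conjectured that an addable minor-closed class is subcritical if and only if it excludes a planar graph. Theorem~\ref{te:main} establishes the ``if'' direction for the cubic classes considered here. Georgakopoulos and Wagner \cite{GW} disproved the converse by constructing subcritical classes that contain all planar graphs. In our setting a single crossing suffices for this effect.

The proof starts from the observation that the Boltzmann weights of the $2$-connected components always have a finite second moment. We cut these components along small edge cuts, in the spirit of the tree-graph inequalities of Aizenman and Newman \cite{AN}. Together with the structure theorem of Thilikos and Wiederrecht \cite{TW}, this upgrades the second moment to an exponential moment, unless the planar part of the class is at its critical point. If it is, then adding one crossing in all possible places would make the second moment infinite. Hence some single-crossing graph is excluded, and all non-planar pieces are small. In case (C) these pieces sit at the \emph{vertices} of a giant $3$-connected planar core. They produce dependent edge lengths, to which the first-passage percolation theorems of \cite{AFL,Stfpp} do not apply. We prove the required extension in Section~\ref{sec:fpp}, following the strategy of Curien and Le Gall \cite{CLG}.

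\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line. An event holds \emph{with high probability} if its probability tends to $1$. It holds \emph{with very high probability} if it fails with probability at most $C\exp(-n^\delta)$ for some $\delta>0$. A random variable has \emph{exponential moments} if $\EE[e^{\delta |X|}]<\infty$ for some $\delta>0$. We write $|G|$ for the number of vertices of $G$. A \emph{leg} is a half-edge with only one end, and it counts towards the degree of that end. Generating series of graphs are exponential.

\section{Preliminaries}

\subsection{The limit spaces}
We refer to \cite{LG,Mi} for the Brownian map. It is almost surely homeomorphic to the sphere \cite{LGP}, and its measure has full support. For $1<\alpha\le2$ the $\alpha$-stable tree is coded by the height process of a normalized excursion of a spectrally positive $\alpha$-stable process \cite{DLG}. The case $\alpha=2$ is the Brownian tree. Normalizing constants are absorbed into $\gamma$.

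\subsection{Graph minors}
A cubic graph is \emph{cyclically $4$-connected} if it is $3$-connected and every cut with three edges has a single vertex on one side. A \emph{bond} is an edge cut whose two sides are connected. A \emph{bond carving} of a graph is a tree with inner degrees three, whose leaves carry the parts of a partition of the vertex set, such that every edge of the tree defines a bond. Its \emph{width} is the largest size of these bonds. A \emph{torso} of a tree decomposition is the subgraph induced by a bag, with the intersection with each neighbouring bag turned into a clique. We use the following results.

\begin{enumerate}
\item[(G1)] A proper minor-closed class has at most $C^nn!$ members with $n$ labelled vertices \cite{NSTW}. If it misses a planar graph, then it has bounded treewidth \cite{RS5}.
\item[(G2)] A $2$-connected graph with maximum degree three and treewidth $k$ has a bond carving into single vertices of width at most $3(k+1)$. Indeed, its carving width is at most $3(k+1)$, and the cuts may be taken to be bonds \cite[(5.1)]{ST}.
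\item[(G3)] A graph with $j$ vertices and bounded Euler genus has treewidth $O(\sqrt j)$, and becomes planar after deleting $O(\sqrt j)$ vertices \cite{DV,Ep}.
\item[(G4)] For each shallow vortex minor $H$ there is a constant $a$ such that every $H$-minor-free graph has a tree decomposition in which every torso has Euler genus at most $a$ after deleting at most $a$ vertices \cite[Thm.~7]{TW}.
\item[(G5)] If $H$ is a minor of a single-crossing graph, then every $H$-minor-free graph has a tree decomposition in which every torso is planar or has bounded treewidth \cite{RS93}.
\end{enumerate}

\begin{lemma}\label{le:structure}
Let $H$ be a shallow vortex minor. There are $a,c>0$ with the following property. Let $Q$ be an $H$-minor-free cyclically $4$-connected cubic graph with treewidth $k\ge a$. Then there is a proper subset $X$ of its vertices, with $|X|\ge ck^2$, that is left by at most $a$ edges and induces a connected graph of Euler genus at most $a$. If $H$ is a minor of a single-crossing graph, then $Q$ is planar.
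\end{lemma}

\begin{proof}
Suppose that $Y$ is a non-empty union of components of $Q-Z$, where $|Z|\le3$, and that at least two vertices lie outside $Y\cup Z$. Then $|Y|=1$. Indeed, by $3$-connectivity $|Z|=3$, and each vertex of $Z$ has neighbours on both sides. Adding to $Y$ the vertices of $Z$ with two neighbours in $Y$ yields a cut with three edges.

In the decomposition from (G4), choose a torso with treewidth at least $k$. Let $A$ be the set of deleted vertices and $G$ the rest of the torso. Repeat the following steps. If $G$ is separated by a clique with at most three vertices (possibly none), replace $G$ by a side of largest treewidth, including the clique. Otherwise, embed $G$ in a surface of least Euler genus. If some triangle does not bound a face, then it is non-contractible. In that case move its vertices to $A$, which lowers the Euler genus of each component.

When the process stops, $|A|=O(1)$ and $G$ has treewidth $k-O(1)$. Hence $|G|\ge ck^2$ by (G3). All triangles bound faces, so $G$ contains no $K_4$. At every stage, the neighbours in $G$ of a component of $Q-A-V(G)$ form a clique. At most $3|A|$ of these components are adjacent to $A$. By the first paragraph, each of the others is a single vertex whose neighbours bound a face, and no two of them have the same neighbours. These single vertices and $V(G)$ therefore induce a subgraph of $Q$ that embeds in the surface and is left by $O(1)$ edges. It has $O(1)$ components. Let $X$ be the largest one, with one vertex removed if it is all of $Q$.

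For the last claim, use (G5) instead. Then $A$ stays empty, the surface is the sphere, and the embedded subgraph is $Q$.
\end{proof}

\section{Simple triangulations and first-passage percolation}\label{sec:fpp}

\subsection{Simple triangulations}
Put $u_*=27/256$ and $\beta=9/64$. By \cite{Br}, the number of simple triangulations of a rooted $p$-gon with $k$ inner vertices is
\[
t_{k,p}=\frac{2(2p-3)!\,(4k+2p-5)!}{(p-1)!\,(p-3)!\,k!\,(3k+2p-3)!}.
\]
Since $\binom jk4^{-k}(3/4)^{j-k}\le Cj^{-1/2}$, this gives
\begin{equation}\label{eq:tbound}
t_{k,p}\le Cp^{1/2}\beta^{-p}u_*^{-k}k^{-5/2},\qquad k\ge1.
\end{equation}
Moreover, $Z_p:=\sum_kt_{k,p}u_*^k=\frac{2(2p-4)!}{p!(p-2)!}(16/9)^{p-2}$, see \cite{AS}. Here $Z_2=1$ counts a single edge. A \emph{Boltzmann triangulation} of the $p$-gon has law $u_*^k/Z_p$.

The series $T(u)=\sum_kt_{k,3}u^k$ equals $(1-2\vartheta)/(1-\vartheta)^3$ for $u=\vartheta(1-\vartheta)^3$ \cite{Tu}. Hence $T(u_*)=32/27$ and $u_*T'(u_*)=16/27$. Near $u_*$ it is an analytic function of $s=\sqrt{u_*-u}$, with
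\begin{equation}\label{eq:Tsing}
T(u)=T(u_*)-T'(u_*)s^2+\tau s^3+O(s^4),\qquad \tau>0.
\end{equation}
Accordingly, $t_{k,3}u_*^k\sim\tau'k^{-5/2}$ with $\tau'=\tau u_*^{3/2}/\Gamma(-3/2)$.

Let $\mT_n$ be the uniform simple triangulation of a triangle with $n$ inner vertices, with graph distance $d$. Its dual $\mM_n$ is a uniform rooted $3$-connected cubic planar map, with graph distance $d^\dagger$.

\begin{proposition}[{\cite{AA} and \cite[Sec.~3]{St}}]\label{pr:known}
After multiplying distances by suitable constants times $n^{-1/4}$, both $\mT_n$ and $\mM_n$, with their uniform vertex measures, converge to the Brownian map. There is $c^\dagger>0$ such that $d^\dagger(f,g)=c^\dagger d(u,v)+o_p(n^{1/4})$, uniformly for faces $f,g$ with incident vertices $u,v$. For each $\epsilon>0$, the diameter of $\mM_n$ is at most $n^{1/4+\epsilon}$ with very high probability.
\end{proposition}

Give each edge of $\mM_n$ a weight that is at least $1$. Give each vertex an exchangeable triple of non-negative weights, one for each of its half-edges. The edge weights are identically distributed, and so are the triples. All of them are independent and have exponential moments. The \emph{cost} of an edge is its weight plus the weights of its two halves. Let $d^\omega$ be the resulting first-passage distance.

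\begin{theorem}\label{te:fpp}
There are $c>0$, a sequence $\epsilon_n\to0$, and sets $\mathcal G_n$ with $\PP(\mT_n\in\mathcal G_n)\to1$, such that the following holds. Conditionally on $\mT_n$, and uniformly for $\mT_n\in\mathcal G_n$, with very high probability
\[
\sup_{f,g}|d^\omega(f,g)-c\,d^\dagger(f,g)|\le\epsilon_nn^{1/4}.
\]
\end{theorem}

\subsection{The skeleton decomposition}
We use the decomposition of Krikun \cite{Kr}, as presented in \cite{CLG}; see \cite{AFL} for simple triangulations. Let $v_*$ be a uniform inner vertex of $\mT_n$, and let $h_*$ be its distance from the outer triangle $\partial_0$. For $1\le R<h_*$, remove all faces incident to a vertex at distance less than $R$ from $\partial_0$. The remaining component that contains $v_*$ is bounded by a simple cycle $\partial_R$ of vertices at distance $R$. The other side of $\partial_R$ is the \emph{hull} of radius $R$.

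Each edge $e$ of $\partial_r$ is the top side of a \emph{downward triangle}, whose \emph{apex} lies on $\partial_{r-1}$. The region between this triangle and the next one to its left is the \emph{slot} of $e$. It is a simple triangulation of a polygon, bounded by two descending edges and by $c_e\ge0$ edges of $\partial_{r-1}$, the \emph{children} of $e$. If $c_e=0$, the slot is a single edge. Suppose that $\partial_R$ has $q$ edges, one of which is marked. Then the hull is determined by a forest of $q$ trees with three vertices in generation $R$, by the slots, and by the position of the root edge on $\partial_0$.

Each vertex of $\partial_r$ is joined to the apex of the edge on its left. Following these edges gives \emph{descending geodesics}. They separate the trees, and two consecutive ones merge when the tree between them dies out.

Let $\theta(k)=u_*\beta^{k-1}Z_{k+2}$. This is a probability distribution, whose generating function has the $r$th iterate $1-(r+(1-s)^{-1/2})^{-2}$. Let $\bP_q$ be the law of $q$ independent $\theta$-Galton--Watson trees, with independent Boltzmann slots and weights. Let $Y_r$ be the size of generation $r$. A single tree reaches generation $r$ with probability $(r+1)^{-2}$, and has one, two or three vertices there with probability $O(r^{-3})$. Hence
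\begin{equation}\label{eq:Y}
\bP_q(Y_r=3)\le Cr^{-1}e^{-q/(2(r+1)^2)}.
\end{equation}

\begin{lemma}\label{le:compare}
Let $\cE$ be a set of weighted forests, and let $\eta>0$. Let $F$ be the fraction of edges of $\partial_R$ whose marking gives a forest in $\cE$. Set $F=0$ unless $R<h_*$ and at least $\eta n$ vertices lie outside the hull. Then
\[
\EE[F]\le C_\eta\sum_qq^{-1/2}\,\bP_q(\cE,\,Y_R=3).
\]
\end{lemma}

\begin{proof}
Consider a possible hull with perimeter $q$ and with $m\le(1-\eta)n$ vertices outside $\partial_0$. By \eqref{eq:tbound}, it occurs with probability at most $t_{n-m,q}/t_{n,3}\le C_\eta q^{1/2}\beta^{-q}u_*^m$. Let $k_e$ be the number of inner vertices in the slot of $e$. Then $m=\sum_e(1+k_e)$ and $\sum_e(c_e-1)=3-q$. Hence
\[
\beta^{-q}u_*^m=\beta^{-3}\prod_e\theta(c_e)\,u_*^{k_e}/Z_{c_e+2}.
\]
The product is the $\bP_q$-probability of the first $R$ generations and their slots. Averaging over the marked edge contributes the factor $1/q$.
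\end{proof}

\begin{lemma}\label{le:degree}
The degree of a given boundary vertex in a Boltzmann triangulation of the $(c+2)$-gon, where $c$ has law $\theta$, has exponential moments. The same is then true for $c=1$.
\end{lemma}

\begin{proof}
Deleting the vertex leaves a sequence of triangulated polygons, and every such sequence occurs. A polygon with $i$ edges on the old boundary and $j$ edges opposite to the deleted vertex has weight $u_*^{j-1}Z_{i+j}$. So, with $s$ marking the faces at the vertex and
\[
A(s)=\sum_{i,j\ge1}\beta^is^ju_*^{j-1}Z_{i+j},
\]
the relevant generating function is $u_*\beta^{-1}\sum_{l\ge0}A(s)^l$. It is finite at $s=1$, so $A(1)<1$. As $u_*/\beta=3/4$, the series $A(s)$ converges for $s<4/3$. Hence $A(s)<1$ for some $s>1$.
\end{proof}

\subsection{The half-plane}
A sequence of independent trees indexed by $\mathbb Z$, with slots and weights as above, forms a triangulation of the lower half-plane. An \emph{$h$-crossing} is a dual path that starts by crossing an edge of the top line, stays in the first $h$ layers, and stops when it arrives at an edge of the $h$th line. Its cost includes the weight of its first edge, but not that of its last edge. Let $X_h(e)$ be the least cost of an $h$-crossing that starts at $e$.

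The \emph{greedy path} from $e$ enters the downward triangle of $e$, turns left around the apex until it reaches an edge of the next line, and repeats this step. In one step it visits a geometric number of downward triangles, and then the faces at one boundary vertex of a slot. By Lemma~\ref{le:degree}, the costs of the steps are independent, identically distributed, and have exponential moments.

The half-plane below the end of an optimal $h$-crossing is an independent copy of the original one. Hence $X_{h+k}$ is at most $X_h$ plus an independent copy of $X_k$, and
\[
c_\omega:=\inf_h\EE[X_h]/h=\lim_h\EE[X_h]/h\in[1,\infty).
\]
By the law of large numbers, $X_h\le(c_\omega+\epsilon)h$ with high probability for each $\epsilon>0$. Since $X_h/h$ is uniformly integrable and has mean at least $c_\omega$, it converges to $c_\omega$ in probability.

\begin{lemma}\label{le:half}
Fix $K,\epsilon>0$. With high probability as $h\to\infty$, we have $X_h(e)\ge(c_\omega-\epsilon)h$ for all of $\lfloor Kh^2\rfloor$ given consecutive top edges $e$.
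\end{lemma}

\begin{proof}
Let $r=\lfloor\delta h\rfloor$. Group the top edges into intervals whose greedy paths have merged by depth $r$. These intervals are delimited by the trees that reach generation $r$, so their lengths are independent geometric variables with mean $(r+1)^2$. With probability close to $1$, the intervals that meet our window thus have lengths at least $\eta h^2$ and lie in a window of length $K'h^2$, for suitable constants $\eta$ and $K'$.

By Markov's inequality, the fraction of edges in the larger window with $X_h<(c_\omega-\epsilon/2)h$ tends to zero in probability. So every interval contains an edge $e'$ for which this inequality fails. With high probability, all greedy paths from the larger window cost at most $Cr$ down to depth $r$. Going down from $e'$ and back up to $e$ along them shows that $X_h(e')\le X_h(e)+C\delta h$. Take $\delta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{te:fpp}}
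Put $L=n^{1/4}$. As $\mM_n$ is cubic, it has $O(n2^j)$ paths with $j$ edges. By the Chernoff bound, $d^\omega\le Cd^\dagger+C\log n$ with high probability. Together with Proposition~\ref{pr:known}, this gives
\begin{equation}\label{eq:lip}
d^\omega(f,g)\le Cd(u,v)+o_p(L),
\end{equation}
uniformly for faces $f,g$ with incident vertices $u,v$. Let $f_0$ be the outer face, and let $f_*$ be a face at $v_*$. We first show that
\begin{equation}\label{eq:pair}
d^\omega(f_0,f_*)=c_\omega h_*+o_p(L).
\end{equation}
Fix $\epsilon,\eta>0$. The Brownian map is bounded, has full support, and has no cut point. So there are $K,\eta'>0$ such that the following holds with probability at least $1-\eta$ for large $n$. We have $h_*\le KL$, and for $\eta L\le R\le h_*-\eta L$ the cycle $\partial_R$ has diameter at least $\eta'L$ and at least $\eta'n$ vertices lie outside its hull. We work on this event.

\emph{Upper bound.} Choose $k$ with $\EE[X_k]<(c_\omega+\epsilon)k$, and put $W=\lfloor n^{1/5}\rfloor$. Consider only those $k$-crossings from $e$ that stay within the $W$ nearest trees on either side. They include the greedy path, unless the $W$ trees on the left all die before generation $k$. This has probability $e^{-cW}$, and we call it a failure. Outside failure, the least cost has exponential moments uniformly in $W$, and its mean tends to $\EE[X_k]$.

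Under $\bP_q$, glue the forest into a cylinder and concatenate optimal restricted crossings, for as long as the current level has more than $2W+1$ edges. Their costs are independent and identically distributed. So with very high probability there is no failure, and the total cost to any depth $r$ that is reached is at most $(c_\omega+\epsilon)r+\eta L$. By Lemma~\ref{le:compare} and a union bound over $R$ and $q$, the same holds with high probability for the hull of radius $R=h_*-\lceil\eta L\rceil$, starting from some edge of $\partial_R$ within distance $\eta L+1$ of $v_*$. (The union bound covers all starting edges.) All levels down to $\eta L$ have at least $\eta'L>2W+1$ edges. Using \eqref{eq:lip} at both ends, we get $d^\omega(f_0,f_*)\le(c_\omega+\epsilon)h_*+C\eta L$.

\emph{Lower bound.} Let $h=\lfloor\delta L\rfloor$ with $\delta$ small, and let $R$ be one of the boundedly many multiples of $h$ with $\eta L+h\le R\le h_*-\eta L$. We claim that with high probability no crossing from $\partial_R$ to $\partial_{R-h}$ costs less than $(c_\omega-\epsilon)h$.

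By Lemma~\ref{le:compare} and \eqref{eq:Y}, the probability that $|\partial_R|>K'h^2$ is small when $K'$ is large. If $\cE$ depends only on the first $h$ layers, then the Markov property and \eqref{eq:Y} give
\begin{equation}\label{eq:cmp}
\sum_{q\le K'h^2}q^{-1/2}\bP_q(\cE,\,Y_R=3)\le C\sup_{q\le K'h^2}\bP_q(\cE).
\end{equation}
Group the vertices of $\partial_R$ into \emph{bundles} whose descending geodesics merge within $h$ layers. Under $\bP_q$, two trees that reach generation $h$ lie at cyclic distance less than $\eta''h^2$ with probability at most $CK'\eta''$. So, for small $\eta''$, we may assume that every bundle has at least $\eta''h^2$ vertices.

A cheap crossing has at most $c_\omega h$ edges. If $\delta$ is small, some vertex of $\partial_R$ is at distance more than $4h$ from it, because $\partial_R$ has diameter at least $\eta'L$. The crossing then avoids the descending geodesics from the entire bundle of this vertex. Cutting the cylinder along any of them yields a forest that contains a cheap crossing of the half-plane. Call this event $\cE$. Thus $F\ge\eta''/K'$ in Lemma~\ref{le:compare}. But the right side of \eqref{eq:cmp} tends to zero by Lemma~\ref{le:half}. The claim follows from Markov's inequality.

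A dual path from $f_*$ to $f_0$ contains disjoint crossings for all these values of $R$. So its cost is at least $(c_\omega-\epsilon)(h_*-2\eta L-2h)$. This proves \eqref{eq:pair}.

By re-rooting invariance, the analogue of \eqref{eq:pair} holds for all but a fraction $o_p(1)$ of the pairs of a face and a vertex. The fractions of faces and of vertices in balls of radius $\epsilon L$ are uniformly bounded away from zero in probability. So \eqref{eq:lip} extends the estimate to all pairs, and
\begin{equation}\label{eq:unif}
\sup_{f,g}|d^\omega(f,g)-(c_\omega/c^\dagger)\,d^\dagger(f,g)|=o_p(L).
\end{equation}

Finally, condition on a triangulation whose dual has diameter at most $n^{0.26}$. With very high probability all weights are at most $b=n^{0.01}$. In that case $d^\omega(f,g)$ equals the minimum, over paths with at most $J=3n^{0.27}$ edges, of the cost computed from weights truncated at $b$. By Talagrand's inequality \cite[Sec.~8.1]{Ta}, this minimum deviates from its median by more than $t$ with probability at most $4\exp(-ct^2/(Jb^2))$. Take $t=n^{1/5}$. Then with very high probability all distances are within $n^{1/5}$ of these medians. The medians depend only on $\mT_n$, and hence satisfy \eqref{eq:unif} as well. \qed

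\section{Cubic graphs with excluded minors}

\subsection{Network decomposition}
Let $\cA$ be the class of graphs with no minor in $\cH$. It contains $K_4$ and the triangular prism. Since the members of $\cH$ are $3$-connected, $\cA$ is closed under subdividing edges, and under the usual sums along edge cuts of size one and two.

\begin{lemma}\label{le:sum}
Let $G$ be a $3$-connected cubic graph with a cut of three edges that has more than one vertex on each side. Then $G\in\cA$ if and only if both graphs obtained by replacing one side with a triangle lie in $\cA$.
\end{lemma}

\begin{proof}
Each side contains a cycle, and by Menger's theorem three disjoint paths join this cycle to the cut. So both graphs are minors of $G$. Conversely, consider a model of $H\in\cH$ in $G$. At most three branch sets meet the cut. Since $H$ is internally $4$-connected, one side contributes only connections within and among these branch sets, and possibly, in place of the latter, one further vertex of degree three. A triangle provides the same.
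\end{proof}

A \emph{block} is a simple $2$-connected graph in $\cA$ with maximum degree at most three. A \emph{dipole} is either a bare edge, or a connected graph with two labelled legs that becomes a block when the legs are joined by a path with two new vertices. Let $x$ mark vertices of degree three, and let $y$ mark vertices of degree two. The series of dipoles is $E=1+y+S$, where $S=S(x,y)$ counts the dipoles with at least two vertices. The blocks with a distinguished unweighted vertex of degree two are counted by $S/2$.

A \emph{branch} is a simple connected graph in $\cA$ with one leg, in which all degrees are three. The end of the leg is its \emph{root}. Deleting all bridges splits a branch into \emph{nodes}, which are single vertices or blocks, arranged in a rooted tree. Let $y(x)$ be $x$ times the series of branches. Decomposing at the root node gives
\begin{equation}\label{eq:Phi}
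y(x)=\Phi(x,y(x)),\qquad \Phi(x,y)=\tfrac12\big(y^2+x^2S(x,y)\big).
\end{equation}
Let $\rho$ be the radius of convergence of $y(x)$. It is positive by (G1). It is finite, and so is $y_0=y(\rho)$, because $y\ge y^2/2$. Differentiating \eqref{eq:Phi} shows that $\Phi_y(x,y(x))<1$ for $x<\rho$. Hence
\[
\nu:=\Phi_y(\rho,y_0)\le1.
\]
Give a labelled block $B$ the weight $w(B)$ obtained by multiplying $1/|B|!$ by $\rho$ for each vertex of degree three and by $y_0$ for each vertex of degree two. As $\nu$ is finite, the blocks with two marked vertices of degree two have finite total weight. An arbitrary marked vertex may be recorded by subdividing an incident edge. Therefore
\begin{equation}\label{eq:chi}
\sum_Bw(B)|B|^2<\infty.
\end{equation}

A \emph{tripole} has three labelled legs. It is either \emph{trivial}, that is, a single vertex, or it is obtained by deleting a vertex from a $3$-connected cubic graph. In a $3$-connected cubic graph, cuts with three edges do not cross. Indeed, submodularity would force all four corners to be left by three edges and hence to have odd size, whereas the sides of the cuts have odd size too. So each non-trivial tripole arises uniquely from a cyclically $4$-connected graph, its \emph{top}, by deleting one vertex and substituting tripoles for the others. It is \emph{admissible} if attaching its legs to a triangle gives a graph in $\cA$.

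A \emph{component} of a block $B$ is a cyclically $4$-connected graph $Q$, together with a way of obtaining $B$ by substituting tripoles for the vertices of $Q$ and then dipoles for all edges. By Lemma~\ref{le:sum}, such a substitution lies in $\cA$ if and only if its non-trivial tripoles are admissible and $Q$ stays in $\cA$ when the corresponding vertices are replaced by triangles. A block is assembled from its components, cycles and triple edges along cuts with at most three edges. So its treewidth is at most $C(1+k)$, where $k$ is the largest treewidth of a component.

Suppose now that $\cA$ contains all planar graphs. From here on, tripoles carry dipoles on their inner edges. Let $N$ and $\Pi$ count the admissible tripoles with non-planar and planar top, respectively. A \emph{gadget} is a tripole that is trivial or counted by $N$. Each tripole counted by $\Pi$ arises uniquely from a non-trivial planar tripole by substituting gadgets for its vertices, and every such substitution is admissible. The planar tripoles with $2k+1$ vertices have $3k$ inner edges, and they are dual to the simple triangulations of a triangle with $k$ inner vertices.

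Splitting dipoles at their bridges into single vertices, parallel links and polyhedral links, as in \cite{BKLM,St}, we obtain
\begin{equation}\label{eq:system}
\begin{aligned}
S&=y(E-1)+\tfrac12E\Big(x^2(E^2-1)+xE^2\big(\Pi+F^\circ(x,\Pi+N,E)\big)\Big),\\
N&=F(x,\Pi+N,E),\\
\Pi&=V\,(T(u)-1),\qquad\text{where } V=x+N\text{ and }u=V^2E^3.
\end{aligned}
\end{equation}
The series $F$ counts the possible non-planar tops. Its three variables mark the trivial tripoles, the non-trivial tripoles and the inner edges. The series $F^\circ$ is defined in the same way, except that the legs are attached to a single vertex instead of a triangle. Both have non-negative coefficients, and we need no further description of them. Values at $(\rho,y_0)$ carry the index $0$. In particular, $u_0\le u_*$.

\subsection{Cutting blocks}
Let $Y$ be one side of a bond with $\ell$ edges in a block. To \emph{close} $Y$, replace it by a minimal subtree that joins the $\ell$ edges, and suppress the vertices of degree two in this tree. Then subdivide each edge of the tree and of the bond twice, and mark one of the $O(\ell)$ new vertices.

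The result is simple and lies in $\cA$. It is bridgeless, because the other side is connected. So it is a block. The new vertices form a connected set that contains the mark, and there are $e^{O(\ell)}$ such sets. Hence, given the marked block, there are $e^{O(\ell\log\ell)}$ possibilities for the other side together with an ordering of its legs. Their weights differ from that of the block by a factor $e^{O(\ell)}$.

\begin{lemma}\label{le:cut}
Let $K,m\ge3$. Consider the pairs $(B,U)$ of a block and a set of $m$ vertices, such that $B$ has a bond carving of width at most $K$ with the vertices of $U$ in distinct parts. Their total weight is at most $\exp(CmK\log K)$.
\end{lemma}

\begin{proof}
The parts that meet $U$ span a subtree with $m-2$ branch points and $2m-3$ segments. Drawn in the plane, it has one of at most $C^m$ shapes. For each end of a segment that is a branch point, close the side of the corresponding bond that lies away from the segment. Closing one end does not affect the connectivity needed to close the other. Each segment thus yields a block with two marked vertices, which come from closings or from $U$.

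The pair $(B,U)$ is determined by the shape, by these blocks with their new vertices identified, and by the way in which the at most $3K$ legs are joined at each branch point. The bound follows from \eqref{eq:chi}.
\end{proof}

By (G2) and the binomial theorem, for all $k\ge 2$ it follows that
\begin{equation}\label{eq:btw}
\sum_{B:\ \mathrm{tw}(B)\le k}w(B)(1+\delta_k)^{|B|}\le C,\qquad \delta_k=e^{-Ck\log k}.
\end{equation}

\subsection{Components of large treewidth}

\begin{lemma}\label{le:wide}
Suppose that $\cA$ contains all planar graphs and that $u_0<u_*$. Then the blocks with treewidth at least $k$ have total weight at most $Ce^{-ck^2}$.
\end{lemma}

\begin{proof}
Let $j!\,a_j$ be the number of simple cubic graphs on $j$ labelled vertices with at most $a$ legs and Euler genus at most $a$, in which every non-empty vertex set is left by at least three edges or legs. We claim that
\begin{equation}\label{eq:aj}
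\limsup_j a_j^{1/j}\le u_*^{-1/2}.
\end{equation}
By (G3), we may cut $O(\sqrt j)$ edges into pairs of legs so that the graph becomes planar. This costs a factor $j^{O(\sqrt j)}$. Let $\ell=O(\sqrt j)$ be the new number of legs. Attach to each leg a fixed planar branch, and mark it. Into each edge insert either nothing or a network of a cubic planar graph. This yields a simple cubic planar graph with $\ell$ marks.

The construction can be undone. After the marked branches are removed, the vertices of the inserted networks are exactly those that lie in a set left by at most two edges or legs. Let $D(x)$ be the series of these networks. Below the radius of convergence $\rho_{\mathrm{pl}}$ of cubic planar graphs, the graphs with $\ell$ marks have total weight $e^{O(\ell)}$. So
\[
a_j\,x^j(1+D(x))^{3j/2}\le e^{o(j)}\qquad\text{for } x<\rho_{\mathrm{pl}}.
\]
Since $x^2(1+D(x))^3$ tends to $u_*$ as $x\uparrow\rho_{\mathrm{pl}}$, see \cite{NRR} or \cite[Sec.~4]{St}, this proves \eqref{eq:aj}.

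A block with large treewidth $k$ has a component with treewidth at least $ck$. Take a set $X$ in it as in Lemma~\ref{le:structure}. Wherever a vertex of $X$ carries a tripole with planar top, replace the vertex by the underlying planar tripole. We obtain a graph counted by $a_j$, for some $j\ge ck^2$, that carries gadgets on its vertices and dipoles on its edges. The total weight of such objects is at most
\[
\sum_{j\ge ck^2}a_jV_0^jE_0^{3j/2}=\sum_{j\ge ck^2}a_ju_0^{j/2}\le Ce^{-ck^2}.
\]
The rest of the block has at most $a$ connected pieces. Each of them is a side of a bond with at most $a$ edges. By closing the other sides and using \eqref{eq:chi}, these pieces contribute a bounded factor.
\end{proof}

\begin{proposition}\label{pr:exp}
Suppose that $\cA$ misses a planar graph, or that $u_0<u_*$. Then $\sum_Bw(B)e^{\delta|B|}<\infty$ for some $\delta>0$.
\end{proposition}

\begin{proof}
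In the first case this follows from (G1) and \eqref{eq:btw}. In the second case, let $A_n$ be the weight of the blocks with $n$ vertices. Apply \eqref{eq:btw} and Lemma~\ref{le:wide} with $k=\lfloor\log n/(\log\log n)^2\rfloor$. Since $\delta_k=n^{-o(1)}$, we get $A_n\le\exp(-\log^{1.9}n)$ for large $n$.

By (G2), a block with treewidth at most $k$ has a bond with $O(k)$ edges and at least $n/3$ vertices on each side. Closing each side in turn gives
\begin{equation}\label{eq:double}
A_n\le Ce^{-ck^2}+n^Ce^{Ck\log k}\max A_{n_1}A_{n_2}.
\end{equation}
The maximum is over $n/3\le n_1,n_2\le2n/3+Ck$ with $n_1+n_2\ge n$.

Let $n_0$ be large, and put $\epsilon=n_0^{-1}\log^{1.8}n_0$. We show by induction that $A_n\le\exp(-\epsilon n-(\epsilon n)^{2/3})$ for all $n\ge n_0$. For $n\le3n_0$ this follows from the first bound. For larger $n$, use \eqref{eq:double} with $k=\lceil(\epsilon n)^{0.6}\rceil$. We have $n_1^{2/3}+n_2^{2/3}\ge1.2\,n^{2/3}$ and $\epsilon n\ge\log^{1.8}n$. So $k\log k+\log n$ is negligible compared to $(\epsilon n)^{2/3}$, and $\epsilon n$ is negligible compared to $k^2$. This completes the induction.
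\end{proof}

\begin{proposition}\label{pr:crit}
Suppose that $\cA$ contains all planar graphs and that $u_0=u_*$. Then $\cA$ misses a single-crossing graph. Moreover, $F$ and $F^\circ$ converge in a neighbourhood of $(\rho,\Pi_0+N_0,E_0)$.
\end{proposition}

\begin{proof}
Assume that $\cA$ contains all single-crossing graphs. There are at least $c(2j)!\,j^{-7/2}(27/4)^j$ cyclically $4$-connected planar cubic graphs on $2j$ labelled vertices \cite{Tu}. Each has $j+2$ faces, all of length at least four when $j\ge4$.

Subdividing two non-adjacent edges and joining the new vertices preserves cyclic $4$-connectivity. We do this five times inside one face. The first new edge cuts off a quadrilateral. The second joins its top and bottom sides. The third and fourth join its left and right sides to the second edge, the left one being higher. The quadrilateral and these three edges form a subdivided prism. The fifth edge joins the top segment of the second edge to the lower half of the left side, crossing only the third edge. Its ends lie on no common face of the prism. So we have created a non-planar patch of bounded size in a single-crossing graph $Q$.

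Removing the five edges of one such patch makes $Q$ planar, so any two of them intersect. Hence each $Q$ arises in a bounded number of ways.

Mark two vertices of $Q$. Substitute arbitrary trivial or admissible tripoles for the other vertices, and dipoles for the edges. The result lies in $\cA$ by Lemma~\ref{le:sum}. It determines $Q$, because a vertex of a block is a trivial tripole in at most one component. Since $(V_0+\Pi_0)^2E_0^3=u_*T(u_*)^2=4/27$, the sum in \eqref{eq:chi} is at least $c\sum_jj^{-7/2}\cdot j\cdot j^2=\infty$. This is a contradiction.

Thus $\cH$ contains a minor of a single-crossing graph. By Lemma~\ref{le:structure}, the non-planar components have bounded treewidth. A bond carving of a component $Q$ lifts to the block, by keeping each tripole together and adding each dipole to one of its ends. Represent each vertex of $Q$ by a vertex of its tripole. Any three representatives determine $Q$, since for any other component two of them lie in the same tripole or dipole. So Lemma~\ref{le:cut} gives
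\[
\sum_Bw(B)\sum_{Q\text{ non-planar}}\binom{|Q|}{m}\le C^m,\qquad m\ge3.
\]
Hence the same sum with $(1+\delta)^{|Q|}$ in place of the binomial coefficient is finite for small $\delta$. Attaching the legs of a tripole to a single vertex turns it into a block, so this proves the claim about $F$ and $F^\circ$.
\end{proof}

\subsection{The three phases}
We say that the class is in \emph{phase A} if Proposition~\ref{pr:exp} applies. Otherwise Proposition~\ref{pr:crit} applies. We then speak of \emph{phase B} if $\nu=1$, and of \emph{phase C} if $\nu<1$.

A \emph{Boltzmann} object is drawn with probability proportional to its weight at $(\rho,y_0)$. By \eqref{eq:Phi}, the nodes of a Boltzmann branch $\mB$ are independent and form a Galton--Watson tree. Let $\xi$ be the number of children of a node, and $\eta$ its number of vertices. Then $\EE[s^\xi]=\Phi(\rho,y_0s)/y_0$ and $\EE[\xi]=\nu$.

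\begin{lemma}\label{le:phases}
Along even $n$, the coefficient $[x^n]y(x)$ is asymptotic to a constant multiple of $n^{-3/2}\rho^{-n}$, $n^{-5/3}\rho^{-n}$ and $n^{-5/2}\rho^{-n}$ in phases A, B and C, respectively. Moreover:
\begin{enumerate}
\item In phase A, $\nu=1$ and $\eta$ has exponential moments.
\item In phase B, $\PP(\xi>k)\sim ck^{-3/2}$ and $\EE[\eta^{1.4}]<\infty$.
\item In phase C, Boltzmann gadgets and dipoles, including their attached branches, have sizes with a finite moment of order $1.4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $y(x)$ is even. It is aperiodic in $x^2$, since $K_4$ and the prism contribute to the coefficients of $x^6$ and $x^8$. The same holds for $u(x)$. In phase A, the function $\Phi$ is analytic at $(\rho,y_0)$. So $\nu=1$, as otherwise $y(x)$ would extend beyond $\rho$. The asymptotics follow from the smooth implicit-function schema \cite[Thm.~VII.3]{FlSe}.

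In the other phases, consider \eqref{eq:Phi} and \eqref{eq:system} as a system for $(y,S,N,\Pi)$, omitting $N$ if it vanishes. Its Jacobian matrix $J$ at $x=\rho$ is finite, non-negative and irreducible. Differentiating the system for $x<\rho$ shows that the spectral radius of $J$ is at most $1$. It equals $1$ if and only if $y'(\rho)=\infty$, that is, if and only if $\nu=1$. By the Perron--Frobenius theorem, every proper principal submatrix of $J$ has spectral radius less than $1$.

By Proposition~\ref{pr:crit}, only the equation for $\Pi$ is singular. So we may solve the others and express $y$, $S$ and $N$ as power series in $(x,\Pi)$. These have non-negative coefficients and converge near $(\rho,\Pi_0)$. What remains is the equation
\begin{equation}\label{eq:G}
\Pi=G(x,\Pi):=V(x,\Pi)\big(T(u(x,\Pi))-1\big).
\end{equation}
At $(\rho,\Pi_0)$ we have $G_\Pi=1$ in phase B and $G_\Pi<1$ in phase C.

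Adjoin the equation $u(x,\Pi)=u_*-s^2$, and regard $T$ as an analytic function of $s$. The Jacobian determinant of the two equations with respect to $(x,\Pi)$ is
\[
u_x\big(1-V_\Pi(T-1)\big)+u_\Pi V_x(T-1)>0,
\]
because $V_\Pi(T-1)<G_\Pi\le1$. Hence $x$ and $\Pi$ are analytic functions of $s$, and both differ from their limits by $O(s^2)$. By \eqref{eq:Tsing},
\begin{equation}\label{eq:expand}
\begin{aligned}
s^2&=u_x(\rho-x)+u_\Pi(\Pi_0-\Pi)+O(s^4),\\
(1-G_\Pi)(\Pi_0-\Pi)&=G_x(\rho-x)-V_0\tau s^3+O(s^4).
\end{aligned}
\end{equation}
In phase B this gives a Puiseux expansion with $\Pi_0-\Pi\sim c(\rho-x)^{2/3}$. In phase C it gives a linear term, followed by a non-zero term of order $(\rho-x)^{3/2}$. The series $y$, $S$ and $N$ inherit these expansions. At the points $x\ne\pm\rho$ with $|x|=\rho$ we have $|u(x)|<u_*$, and the Jacobian matrix has spectral radius less than $1$. So the solution continues analytically there. The transfer theorem \cite[Ch.~VI]{FlSe} yields the asymptotics and statement (3).

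For statement (2), repeat the calculation for \eqref{eq:system} alone, with $y$ as a parameter. Its Jacobian matrix is a proper principal submatrix of $J$. So the expansion is as in phase C. Thus $\EE[s^\xi]$ and $\EE[s^\eta]$ have a linear term at $s=1$, followed by a non-zero term of order $(1-s)^{3/2}$. The Tauberian theorem for Laplace transforms gives the tails.
\end{proof}

\subsection{Deviation bounds for the diameter}

\begin{lemma}\label{le:diam}
In phases B and C, consider a Boltzmann dipole, gadget, or tripole with planar top. In phase C we may include the attached branches.
\begin{enumerate}
\item The ends of its legs lie in a connected subgraph whose size has exponential moments.
\item Let $\epsilon>0$. With very high probability, either the object has more than $n$ vertices, or its diameter is at most $n^\epsilon$ times the fourth root of its size.
\end{enumerate}
\end{lemma}

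\begin{proof}
The equations generate the object by a branching process with types $y,S,N,\Pi$. Each individual is a pattern into which its children are substituted. If branches are not included, then type $y$ has no children. The mean matrix is conjugate to $J$ or to a proper principal submatrix of $J$. In all cases considered it has spectral radius less than $1$, so the height has exponential moments. By Proposition~\ref{pr:crit}, the sizes of the patterns have exponential moments, except for type $\Pi$. For that type the pattern is dual to a Boltzmann triangulation of a triangle, conditioned to have an inner vertex.

Prune the process as follows. For type $y$, keep only the vertex at which the branch is attached. For type $\Pi$, keep only the vertices and edges along the three outer faces of the pattern, and the children placed on them. By Lemma~\ref{le:degree}, the number of these has exponential moments. The pruned process is still subcritical, so its total size has exponential moments. It forms a connected subgraph that contains the ends of all legs. This proves (1).

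An object with at most $n$ vertices has $O(n)$ individuals. We reveal them one by one and apply a union bound. With very high probability, the height, the pruned subgraphs of all individuals, and all patterns not of type $\Pi$ have size at most $n^\epsilon$. By Proposition~\ref{pr:known}, we may also assume that in each pattern of type $\Pi$ with $k$ vertices, every vertex is within distance $n^\epsilon k^{1/4}$ of a leg. (This is trivial for $k\le n^\epsilon$.) To reach a given vertex from a leg, we cross at most one pattern in each generation, and we pass the children on the way through their pruned subgraphs. This gives (2) with $4\epsilon$ in place of $\epsilon$.
\end{proof}

\section{The scaling limits}

Let $\mB_n$ be the uniform branch with $n$ vertices, for odd $n$. Subdivide a uniform edge of $\mC_{n-1}$ and attach a leg to the new vertex. This changes distances by at most one. It yields $\mB_n$ conditioned on the event $\mathcal R$ that the two neighbours of the root are not adjacent.

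The event $\mathcal R$ depends only on the root node. It does not depend on the inside of any tripole, since the two ends of a polyhedral link are never adjacent. It holds whenever the root node is a single vertex. By \eqref{eq:Phi} and Lemma~\ref{le:phases}, the latter has probability tending to $y_0>0$.

\subsection{The tree phases}
Put $\alpha=2$ in phase A and $\alpha=3/2$ in phase B, and let $b_n=n^{1-1/\alpha}$. List the nodes of $\mB_n$ in depth-first order, with siblings in random order. Let a node with $\eta$ vertices occupy a time interval of length $\eta/n$. Let $\mathsf h_n(t)$ be the generation of the node at time $t\in[0,1]$. The next proof adapts an absolute continuity argument from \cite{Ko}.

\begin{lemma}\label{le:height}
The process $\mathsf h_n/b_n$ converges in distribution, in the uniform norm, to a constant multiple of the height process of the normalized $\alpha$-stable excursion.
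\end{lemma}

\begin{proof}
Consider first a sequence of independent copies of $\mB$. By \cite[Cor.~2.5.1]{DLG}, their {\L}ukasiewicz path and height process converge jointly, at scales $n^{1/\alpha}$ and $b_n$, to a stable process $X$ and a multiple of its height process. Since $\EE[\eta]<\infty$, this remains true when time is measured in vertices. Let $\mathbf N$ be the excursion measure of $X$, let $\zeta$ be the duration, and let $f$ be the density of $\zeta$ under $\mathbf N$. Normalize $\mathbf N$ so that $\PP(|\mB|>sn)\sim n^{-1/\alpha}\mathbf N(\zeta>s)$. Conditionally on $|\mB|>sn$, the rescaled processes converge to their laws under $\mathbf N(\,\cdot\mid\zeta>s)$. By Lemma~\ref{le:phases},
\[
\PP(|\mB|=n)\sim2f(1)\,n^{-1-1/\alpha}.
\]

Fix $s<1$, and stop the exploration once more than $sn$ vertices have been seen. Suppose that $k$ subtrees are still unexplored and $r$ vertices are missing. Then $|\mB|=n$ with the probability that $k$ independent branches have $r$ vertices in total. By Gnedenko's local limit theorem, this is
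\[
\frac2n\big(q_{kn^{-1/\alpha}}(r/n)+o(1)\big),
\]
uniformly for $kn^{-1/\alpha}$ in compact subsets of $(0,\infty)$. Here $q_z$ is the density of the time that $X$ takes to descend by $z$. So, for each bounded continuous functional $\Psi\ge0$ of the stopped processes,
\[
\liminf_n\EE\big[\Psi\,\big|\,|\mB|=n\big]\ge f(1)^{-1}\,\mathbf N\big(\Psi\,q_{X_s}(1-s);\ \zeta>s\big).
\]
The right side is the expectation of $\Psi$ for the normalized excursion. Applying the same bound to $\sup\Psi-\Psi$ gives convergence on $[0,s]$. The argument also shows that properties of the stopped exploration which hold with high probability given $|\mB|>sn$ do so given $|\mB|=n$.

In particular, the node at time $s$ has $o_p(n)$ ancestors. They contain $o_p(n)$ vertices in total, because $\EE[\eta]<\infty$. Hence, in the mirror image of the tree, every node that originally comes after time $s$ is reached before time $1-s+o_p(1)$. The mirror image has the same law. So $\sup_{t\ge s}\mathsf h_n(t)/b_n$ is small in probability when $s$ is close to $1$.
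\end{proof}

\begin{proposition}\label{pr:tree}
In phases A and B, the branch $\mB_n$ conditioned on $\mathcal R$, with distances multiplied by a suitable constant times $1/b_n$, converges to the $\alpha$-stable tree.
\end{proposition}

\begin{proof}
The event $|\mB|=n$ has polynomial probability. So, by Lemmas~\ref{le:phases} and~\ref{le:diam}, with very high probability all nodes of $\mB_n$ have diameter less than $b=n^{0.3}=o(b_n)$.

Let $\Delta$ be the distance from the root of a $\xi$-size-biased node to the root of a uniformly chosen child. Its mean $\lambda$ is finite. In phase A this is clear. In phase B, Lemma~\ref{le:diam} bounds it by $C\,\EE[\eta^{1.3}]$.

Since $\EE[\xi]=1$, the expected number of nodes in generation $h$ of $\mB$ whose ancestral steps have a given property equals the probability that $h$ independent copies of $\Delta$ have this property. The truncated variable $\min(\Delta,b+1)$ has mean $\lambda+o(1)$ and variance $O(b)$. By Bernstein's inequality, a sum of $h\le Kb_n$ copies of it differs from $\lambda h$ by more than $\epsilon b_n$ with probability at most $2\exp(-cb_n/b)$. Take a union bound over $h$ and condition on $|\mB|=n$. It follows that every vertex of $\mB_n$ in a node of generation $h$ is at distance $\lambda h+o_p(b_n)$ from the root, uniformly.

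A shortest path between two vertices passes through the last common ancestor of their nodes. So all distances equal $\lambda$ times the distances in the tree of nodes, up to an error $o_p(b_n)$. Lemma~\ref{le:height} now gives the convergence of $\mB_n$, including its uniform measure.

It remains to condition on $\mathcal R$. Fix a possible root node with $k$ children. By the regular variation in Lemma~\ref{le:phases}, its probability in $\mB_n$ tends to $k$ times its probability in $\mB$. These limits sum to $\EE[\xi]=1$. Given the root node, one of the attached branches has $n-O_p(1)$ vertices, and it is uniform given its size. Hence conditioning on $\mathcal R$ does not change the limit. This also shows that the probability of $\mathcal R$ converges.
\end{proof}

\subsection{The Brownian map phase}
In phase C, all gadgets and dipoles are taken with their attached branches. Let $\kappa=\rho u'(\rho)/u_*$. This is the mean total size of two Boltzmann gadgets and three Boltzmann dipoles. Let $\Sigma_k$ be the total size of $2k+1$ gadgets and $3k$ dipoles, all independent. Call an individual of type $\Pi$ in $\mB_n$ \emph{giant} if its pattern has $2k+1$ vertices with $k\ge n/(2\kappa)$. Its \emph{context} is the rest of the branch.

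\begin{lemma}\label{le:giant}
With probability tending to $1$, as first $n\to\infty$ and then $l\to\infty$, the branch $\mB_n$ has a giant individual whose context has at most $l$ vertices.
\end{lemma}

\begin{proof}
For large $n$ there is at most one such individual, since of any two one lies in the context of the other. In the notation of \eqref{eq:G}, write $y=Y(x,\Pi)$. Then $x$ times the series of contexts is $U(x)=Y_\Pi/(1-G_\Pi)$, evaluated at $(x,\Pi(x))$, and $U(\rho)<\infty$. By \eqref{eq:expand}, the singular term of $y(x)$ is $U(\rho)V_0\tau(u_*\kappa)^{3/2}(1-x/\rho)^{3/2}$. So
\begin{equation}\label{eq:total}
\rho^{n+1}[x^{n+1}]y(x)\sim2U(\rho)V_0\tau'\kappa^{3/2}n^{-5/2}.
\end{equation}

On the other hand, the giant individuals with $n'=n-O(1)$ vertices, $n'$ odd, have total weight
\begin{equation}\label{eq:renew}
V_0\sum_{k\ge n/(2\kappa)}t_{k,3}u_*^k\,\PP(\Sigma_k=n').
\end{equation}
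By the renewal theorem, $\sum_k\PP(\Sigma_k=n')\to2/\kappa$. By the law of large numbers, only $k\sim n/\kappa$ contributes to this limit. So \eqref{eq:renew} is asymptotic to $2V_0\tau'\kappa^{3/2}n^{-5/2}$. Summing over the contexts with at most $l$ vertices gives \eqref{eq:total}, with $U(\rho)$ replaced by a partial sum. Let $l\to\infty$.
\end{proof}

\begin{proposition}\label{pr:map}
In phase C, the branch $\mB_n$ conditioned on $\mathcal R$, with distances multiplied by a suitable constant times $n^{-1/4}$, converges to the Brownian map.
\end{proposition}

\begin{proof}
The event $\mathcal R$ is determined by the context in Lemma~\ref{le:giant}. In particular, its probability converges. So it suffices to prove the convergence for a fixed context. The giant individual is then described by \eqref{eq:renew}.

We have $k\sim n/\kappa$ in probability. Given $k$, the pattern is $\mM_k$ with one vertex deleted. Its gadgets and dipoles are independent of the pattern, and are Boltzmann objects conditioned on $\Sigma_k=n'$. The event that $\Sigma_k=n'$ for some $k$ has probability bounded away from zero. Also, the factors $t_{k,3}u_*^k$ in \eqref{eq:renew} are all of the same order. So, by Lemma~\ref{le:phases}(3), with high probability all gadgets and dipoles have at most $n^{3/4}$ vertices. By Lemma~\ref{le:diam}(2), their diameters are then at most $n^{1/5}$.

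For a gadget, let $d_{ij}$ be the distance within it between the ends of legs $i$ and $j$. Give half-edge $1$ the weight $(d_{12}+d_{13}-d_{23})/2\ge0$, and similarly for the other two. Give an edge the weight $1$ if its dipole is bare. Otherwise give it $2$ plus the distance between the ends of the two legs of its dipole. Give independent weights with the same laws to the deleted vertex and its edges. Before conditioning, these weights satisfy the assumptions of Theorem~\ref{te:fpp}, by Lemma~\ref{le:diam}(1).

A shortest path passes through each gadget or dipole at most once, apart from those containing its ends. A passage through the deleted vertex or through the context may be replaced by a path in the subgraph from Lemma~\ref{le:diam}(1). With very high probability this subgraph has at most $n^{1/5}$ vertices. Hence the distances in $\mB_n$ agree with $d^\omega$ up to $O(n^{1/5})$.

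The values of $k$ with $\PP(\Sigma_k=n')<n^{-2}$ contribute a negligible part of \eqref{eq:renew}. For the other values, the conditioning preserves events that hold with very high probability, and it does not change the law of $\mM_k$. So Theorem~\ref{te:fpp} shows that the distances in $\mB_n$ are $c\,d^\dagger+o_p(n^{1/4})$, uniformly.

Finally we compare the measures. Move the mass of each gadget to its vertex of $\mM_k$, and the mass of each dipole to a random end of its edge. No mass moves farther than $O(n^{1/5})$. By Proposition~\ref{pr:known}, we may partition $\mM_k$ into a tight number of cells of diameter at most $\epsilon n^{1/4}$, in a way that depends only on $\mM_k$. Given the multisets of gadgets and of dipoles, they are placed uniformly at random. As $\mM_k$ is cubic, the mass of a cell then has mean equal to its fraction of the vertices, up to $o(1)$. Its variance is $O(n^{-1/4})$, since every object has at most $n^{3/4}$ vertices. So the Prokhorov distance to the uniform measure on the rescaled graph $\mM_k$ tends to zero in probability. Proposition~\ref{pr:known} completes the proof.
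\end{proof}

\subsection{Proofs of Theorem~\ref{te:main} and Corollary~\ref{co:main}}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Propositions~\ref{pr:tree} and~\ref{pr:map} give the limits (A), (B) and (C) in the phases of the same names. Outside phase A, the class contains all planar graphs, and it misses a single-crossing graph by Proposition~\ref{pr:crit}. This gives the criterion for case (A). The number of connected cubic graphs with $n$ vertices, multiplied by $3n/2$ and divided by $n!$, equals $\PP(\mB_{n+1}\in\mathcal R)\,[x^{n+2}]y(x)$. The probability has a positive limit, so Lemma~\ref{le:phases} gives the enumeration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
The graph $K_7$ is a shallow vortex minor \cite{TW}, and hence so is $K_6$. The Petersen graph consists of a cycle $0,1,\dots,8$, a centre joined to $0,3,6$, and the chords $15$, $48$ and $72$. Draw the centre inside the cycle and the chords outside. The three crossings then lie one after another on the outer face. So the Petersen graph is a shallow vortex minor too.

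Every minor of a single-crossing graph becomes planar after deleting one suitable vertex. This fails for $K_6$, $K_7$ and the Petersen graph. So case (A) holds for them, and it also holds for planar excluded minors.

Now let $\cH=\{K_5\}$. By Wagner's theorem \cite{Wa}, the only non-planar components are $K_{3,3}$ and the Wagner graph on eight vertices. Put
\[
z=xE^{3/2},\qquad v=VE^{3/2},\qquad t=vT(v^2),
\]
as functions of $x\le\rho$. Since $v^2\le u_*$, we have $z\le v\le0.325$, $t\le0.385$, $t-v\le0.061$, and $\mathrm dt/\mathrm dv\le64/27$.

The two graphs have $72$ and $16$ automorphisms. So $E^{3/2}F$ and $E^{3/2}F^\circ$, as series in $z$ and $t-z$, are dominated coefficientwise by $t^5/2+3t^7$. This polynomial is at most $0.008$, and its derivative is at most $0.124$. By \eqref{eq:system},
\[
E=1+yE+\tfrac12z^2(1-E^{-2})+M,\qquad M=\tfrac12z\big(t-v+E^{3/2}F^\circ\big)\le0.0113.
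\]
As long as $E\le1.1$ and $y\le0.1$, equation \eqref{eq:Phi} gives $y\le0.056(E-1)$, and hence $E-1\le0.17(E-1)+0.0113$. By continuity, $E\le1.02$ and $y\le0.001$ for all $x\le\rho$.

Now differentiate with respect to $x$. We have $z'\le C+0.49E'$ and $y'\le C+0.054E'$. From $v'\le z'+0.124\,t'$ we get $v'\le1.42z'$, and hence $M'\le0.42z'$. Substituting these bounds into the equation for $E$ gives $E'\le C+0.4E'$. So $y'(\rho)<\infty$. Therefore $\nu<1$, and the class is in phase C.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.} 45, 2017.
\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.
\bibitem{AFL} M.~Albenque, \'E.~Fusy, and T.~Leh\'ericy. Random cubic planar graphs converge to the Brownian sphere. arXiv:2203.17245.
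\bibitem{AS} O.~Angel and O.~Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.} 241, 2003.
\bibitem{BKLM} M.~Bodirsky, M.~Kang, M.~L\"offler, and C.~McDiarmid. Random cubic planar graphs. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{Br} W.~G. Brown. Enumeration of triangulations of the disk. \emph{Proc. London Math. Soc.} 14, 1964.
\bibitem{CLG} N.~Curien and J.-F. Le~Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52, 2019.
\bibitem{DV} H.~N. Djidjev and S.~M. Venkatesan. Planarization of graphs embedded on surfaces. In \emph{Proc. WG}, 1995.
\bibitem{DLG} T.~Duquesne and J.-F. Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.
\bibitem{Ep} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA}, 2003.
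\bibitem{FlSe} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{FS} W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps. \emph{Electron. J. Probab.} 29, 2024.
\bibitem{GW} A.~Georgakopoulos and S.~Wagner. Subcritical graph classes containing all planar graphs. arXiv:1701.00973.
\bibitem{GNR} O.~Gim\'enez, M.~Noy, and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42, 2013.
\bibitem{KSW} M.~Kang, Z.~Salvy, and R.~Wdowinski. Block-weighted random graphs: planar and beyond. arXiv:2602.23912.
\bibitem{Ko} I.~Kortchemski. Invariance principles for Galton--Watson trees conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122, 2012.
\bibitem{Kr} M.~Krikun. Uniform infinite planar triangulation and related time-reversed branching process. \emph{J. Math. Sci.} 131, 2005.
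\bibitem{LG} J.-F. Le~Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41, 2013.
\bibitem{LGP} J.-F. Le~Gall and F.~Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.} 18, 2008.
\bibitem{Mi} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210, 2013.
\bibitem{NSTW} S.~Norine, P.~Seymour, R.~Thomas, and P.~Wollan. Proper minor-closed families are small. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{Noy} M.~Noy. Random planar graphs and beyond. In \emph{Proc. ICM}, 2014.
\bibitem{NRR} M.~Noy, C.~Requil\'e, and J.~Ru\'e. Further results on random cubic planar graphs. \emph{Random Structures Algorithms} 56, 2020.
\bibitem{PSW} K.~Panagiotou, B.~Stufler, and K.~Weller. Scaling limits of random graphs from subcritical classes. \emph{Ann. Probab.} 44, 2016.
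\bibitem{RS5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{RS93} N.~Robertson and P.~D. Seymour. Excluding a graph with one crossing. In \emph{Graph Structure Theory}, Contemp. Math. 147, 1993.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.
\bibitem{Stfpp} B.~Stufler. First-passage percolation on random simple triangulations. arXiv:2203.07297.
\bibitem{St} B.~Stufler. The scaling limit of random cubic planar graphs. arXiv:2203.07306.
\bibitem{St26} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063.
\bibitem{Ta} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
\bibitem{TW} D.~M. Thilikos and S.~Wiederrecht. Killing a vortex. arXiv:2207.04923.
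\bibitem{Tu} W.~T. Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14, 1962.
\bibitem{Wa} K.~Wagner. \"Uber eine Eigenschaft der ebenen Komplexe. \emph{Math. Ann.} 114, 1937.
\end{thebibliography}

\end{document}
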